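\documentclass[11pt,leqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\uHom}{\underline{Hom}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\newcommand{\T}{\mathcal T}
\newcommand{\un}{\mathbf 1}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\renewcommand{\AA}{\mathbb A}
\newcommand{\GG}{\mathbb G_m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\pr}{\mathrm{pr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
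\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{num}[thm]{}
\numberwithin{equation}{thm}

\title{Nuclear spectra and absolute purity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which motivic spectra satisfy absolute purity, over any noetherian base of finite dimension, once the residue characteristics are inverted. They are exactly the nuclear spectra. In particular, a constructible spectrum satisfies absolute purity if and only if it is dualizable. Absolute purity can be tested on discrete valuation rings if the base has dimension at most one or the spectrum is constructible, but not in general.
\end{abstract}

\maketitle
\tableofcontents

\subsection*{Introduction}

Grothendieck's \emph{absolute purity conjecture} computes the \'etale cohomology of a regular scheme with supports in a regular closed subscheme. Gabber settled it, after work of Thomason (see \cite[Exp.~XVI]{ILO}). It underlies the finiteness and duality theorems of \'etale cohomology.

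In motivic homotopy theory, absolute purity is a property which a given spectrum may or may not have. Cisinski and D\'eglise proved it for algebraic K-theory and rational motivic cohomology \cite{CD}. D\'eglise, Fasel, Jin and Khan proved it over $\ZZ[1/2]$ for hermitian K-theory and the rational sphere spectrum. They deduced it for dualizable rational ring spectra and for cellular rational spectra \cite[Thm.~3.3, Cor.~3.4]{DFJK19}. The restriction at $2$ was lifted in \cite{DFJK21} for the rational sphere and in \cite{CHN} for hermitian K-theory. Recently Jin treated the sphere spectrum with only the residue characteristics inverted \cite{Jin}.

\bigskip

In this note we find all the spectra with this property, away from the characteristic. Let $S$ be any noetherian scheme of finite dimension, and let $E$ be a motivic spectrum over $S$ on which the residue characteristics of $S$ are invertible, for instance a rational spectrum. Following Clausen and Scholze, call $E$ \emph{nuclear} if the map
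$$
\uHom(A,\un)\otimes E\longrightarrow \uHom(A,E)
$$
is an isomorphism for every constructible spectrum $A$ over $S$. This condition involves only the tensor structure of $\SH(S)$. Our main result, Theorem~\ref{thm:main}, is the equivalence
$$
E \text{ satisfies absolute purity}\iff E\text{ is nuclear}.
$$
For constructible $E$, it says that absolute purity is equivalent to dualizability. It also shows that absolute purity is stable under tensor products, and that it implies a purity statement for arbitrary singular schemes. The class of nuclear spectra is strictly larger than the class generated under colimits by dualizable spectra, even rationally and Zariski locally (Example~\ref{ex:real}).

Our second result, Theorem~\ref{thm:dvr}, reduces absolute purity to its simplest instance. If $\dim S\le 1$, or if $E$ is constructible, then $E$ satisfies absolute purity as soon as it is pure along the closed point of every discrete valuation ring over $S$. For a rational spectrum over $\ZZ$, it is even enough to consider rings of integers of number fields (Corollary~\ref{cor:numberrings}). The criterion fails for non-constructible spectra over a surface (Example~\ref{ex:surface}).

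That nuclear spectra satisfy absolute purity is a formal consequence of Jin's theorem, which we use as an input. The new content is the converse and the criterion by discrete valuation rings. Our use of valuation rings follows the treatment of universal local acyclicity by Hansen and Scholze \cite{HS}. The closest motivic result we know is due to Preis \cite[Thm.~B]{Preis}: for constructible \'etale motives over an excellent strictly henselian trait, nearby cycles detect universal local acyclicity. The local computations of Section~\ref{sec:dvr} adapt arguments of Ayoub \cite[\S3.3]{Ayoub} and Jin \cite{Jin}. We prove nothing at the residue characteristics; see Remark~\ref{rem:integral}.

\subsection*{Organization of the paper}
Section~\ref{sec:nuclear} recalls nuclear objects and introduces the obstruction to purity. Section~\ref{sec:val} gives a valuative criterion for nuclearity. The main theorem is proved in Section~\ref{sec:purity}, and the criterion by discrete valuation rings in Section~\ref{sec:dvr}.

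\subsection*{Conventions}
All schemes are quasi-compact and quasi-separated. Regular schemes are noetherian of finite dimension. We fix a noetherian scheme $S$ of finite dimension and a subring $\Lambda\subset\QQ$ such that \emph{every prime number is invertible on $S$ or in $\Lambda$}. We write $\T(X)$ for the $\infty$-category of $\Lambda$-local objects of $\SH(X)$, $\un$ for its unit, and $A^\vee=\uHom(A,\un)$. Pullbacks are indicated by a subscript or omitted. For a closed immersion $i:Z\to X$ we put $\un_Z=i_*\un\in\T(X)$.

\section{Basics on nuclear spectra}\label{sec:nuclear}

\begin{num}\label{num:basics}
We use the six operations as in \cite{Ayoub,CD}, and as in \cite[App.~C]{Hoyois} for non-noetherian schemes. The category $\T(X)$ is compactly generated by the objects $p_\sharp\un(n)$, where $p:U\to X$ is smooth and $U$ is affine. Compact objects are called \emph{constructible}. They are preserved by tensor products, by pullbacks and, between noetherian schemes, by the functors $f_!$. Hence $f_*$ and $f^!$ commute with colimits. We also need the following facts.
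\begin{itemize}
\item (Continuity.) If $X$ is a cofiltered limit of schemes $X_\alpha$ with affine transition maps, the category of constructible objects over $X$ is the colimit of those over the $X_\alpha$.
\item Over a noetherian scheme of finite dimension, an object which vanishes at every point is zero \cite[Cor.~14]{Bachmann}.
\item Over a field whose characteristic exponent is invertible in $\Lambda$, constructible objects are dualizable, and purely inseparable extensions induce equivalences \cite[Thms.~2.1.1 and 3.2.1]{EK}.
\end{itemize}
\end{num}

\begin{df}
Let $i:Z\to X$ be a closed immersion of regular $S$-schemes. A spectrum $E\in\T(S)$ is \emph{$i$-pure} if the purity transformation
\begin{equation}\label{eq:purity}
\Th(-N_i)\otimes i^*E_X\longrightarrow i^!\un\otimes i^*E_X\longrightarrow i^!E_X
\end{equation}
of \cite[\S4.3]{DJK} is an isomorphism. The first map is induced by the fundamental class of $i$. We say that $E$ satisfies \emph{absolute purity} if it is $i$-pure for all such $i$.
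\end{df}

Every spectrum is pure for smooth morphisms, so this is equivalent to the formulation by smoothable morphisms in \cite{DFJK19}.

\begin{thm}[{Jin \cite[Thm.~1.4]{Jin}}]\label{thm:jin}
The unit $\un\in\T(S)$ satisfies absolute purity.
\end{thm}

\begin{df}
A map $A\to B$ in $\T(X)$ is \emph{trace-class} if the corresponding map $\un\to\uHom(A,B)$ lifts to $A^\vee\otimes B$. An object $E$ is \emph{nuclear} if
$$
\Delta(A,E):=\cofib\big(A^\vee\otimes E\to\uHom(A,E)\big)
$$
vanishes for every constructible $A$.
\end{df}

The next proposition is standard; see \cite[Lecture~VIII]{CS}.

\begin{prop}\label{prop:nuclear}
Let $E\in\T(X)$.
\begin{enumerate}
\item $E$ is nuclear if and only if it is a filtered colimit $\colim A_\alpha$ in which, for each $\alpha$, some transition map $A_\alpha\to A_\beta$ is trace-class.
\item Nuclear objects are stable under shifts, colimits, tensor products and arbitrary pullbacks. A constructible object is nuclear if and only if it is dualizable.
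\item If $E$ is nuclear, then $f_*M\otimes E\simeq f_*(M\otimes f^*E)$ for every $f:Y\to X$ and every $M\in\T(Y)$. If moreover $X$ is noetherian and $f$ is separated of finite type, then $f^!\un\otimes f^*E\simeq f^!E$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $E$ is nuclear, and write it as a filtered colimit of constructible objects $A_\alpha$. The map $A_\alpha\to E$ comes from a map $\un\to A_\alpha^\vee\otimes E$. Since $\un$ and $A_\alpha$ are compact, the transition map $A_\alpha\to A_\beta$ is trace-class for large $\beta$.

Now let $E$ be any colimit as in (1). Let $G$ be one of the functors $\uHom(A,-)$ with $A$ constructible, $f_*(M\otimes f^*-)$, or $f^!$. It commutes with colimits, and there are natural maps $G(P)\otimes Q\to G(P\otimes Q)$. If $u:P\to Q$ is trace-class, the composite
$$
G(P)\to G(P)\otimes P^\vee\otimes Q\to G(P\otimes P^\vee)\otimes Q\to G(\un)\otimes Q
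$$
is a diagonal filler in the square comparing $G(\un)\otimes u$ with $G(u)$. Mapping compact objects into the colimit, we see that $G(\un)\otimes E\to G(E)$ is an isomorphism. This proves (1) and (3).

Trace-class maps are stable under tensor products and symmetric monoidal functors. Together with the definition, this gives the stability properties in (2). Finally, $E$ is dualizable exactly when $\Delta(E,E)=0$, and dualizable objects are nuclear.
\end{proof}

\begin{num}\label{num:phi}
Fix $E\in\T(S)$. For an $S$-scheme $X$, a quasi-compact open immersion $j:U\to X$ and $M\in\T(U)$, put
$$
\Phi(X,U;M)=\cofib\big(j_*M\otimes E_X\to j_*(M\otimes E_U)\big)\in\T(X).
$$
We omit $M$ when $M=\un$. This object vanishes on $U$, and its formation commutes with Tate twists and with colimits in $M$ and in $E$. It is zero if $E_X$ is nuclear. Moreover:
\begin{itemize}
\item[($\Phi$1)] A morphism of pairs $g:(X',U')\to(X,U)$ induces a natural map $g^*\Phi(X,U;M)\to\Phi(X',U';M_{U'})$. It is an isomorphism if $g$ is smooth and $U'=g^{-1}U$.
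\item[($\Phi$2)] If $(X,U)$ is a cofiltered limit of pairs $(X_\alpha,U_\alpha)$ with affine transition maps and compatible objects $M_\alpha$, then $\Phi(X,U;M)$ is the colimit of the pullbacks of the $\Phi(X_\alpha,U_\alpha;M_\alpha)$.
\item[($\Phi$3)] If $g:X'\to X$ is proper or integral and $U'=g^{-1}U$, then $g_*\Phi(X',U';M')=\Phi(X,U;g_*M')$.
\item[($\Phi$4)] If $M$ is dualizable, then $\Phi(X,U;M)=\Delta(j_!M^\vee,E_X)$.
\end{itemize}
These follow respectively from smooth base change, continuity, the projection formula and adjunction. For ($\Phi$3), write an integral morphism as a limit of finite ones.
\end{num}

\begin{lm}\label{lm:purephi}
Let $i:Z\to X$ be a closed immersion of regular $S$-schemes. The following are equivalent: $E$ is $i$-pure; $\Delta(\un_Z,E_X)=0$; $\Phi(X,X\setminus Z)=0$.
\end{lm}

\begin{proof}
The first map in \eqref{eq:purity} is invertible by Theorem~\ref{thm:jin}. The direct image of the second has cofibre $\Delta(\un_Z,E_X)$. Conclude by ($\Phi$4) and the triangle $j_!\un\to\un\to\un_Z$.
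\end{proof}

\section{Valuation rings}\label{sec:val}

\begin{num}
Let $V$ be a valuation ring of finite rank over $S$. We always denote its fraction field by $K$, and we write $\Phi(V;M)=\Phi(\spec V,\spec K;M)$. We use two results of Elmanto, Hoyois, Iwasa and Kelly.

The first is Milnor excision \cite[Thm.~1]{EHIK2}. For a prime $\fp\subset V$ it gives
$$
\SH(V)\simeq\SH(V_\fp)\times_{\SH(\kappa(\fp))}\SH(V/\fp).
$$
Apply the resulting cartesian square of unit maps to a direct image from $V_\fp$. One finds that direct image along $\spec V_\fp\to\spec V$ commutes with restriction to $V/\fp$. Hence
\begin{equation}\label{eq:milnor}
\Phi(\spec V,\spec V_\fp;N)_{V/\fp}\simeq\Phi(V/\fp;N_{\kappa(\fp)}).
\end{equation}
Note that $\Phi(\spec V,\spec V_\fp;N)$ is supported on $\spec V/\fp$, and that $V_\fp$ and $V/\fp$ are henselian if $V$ is.

The second is the hypercompleteness of the cdh topos \cite[\S2.4]{EHIK1}, in the following form. Let $X$ be noetherian of finite dimension, and let $F$ be a cdh sheaf of spectra on $X$-schemes which commutes with filtered colimits of rings. If $F$ vanishes on henselian valuation rings of finite rank, then it vanishes on all $X$-schemes of finite type.
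\end{num}

\begin{prop}\label{prop:val}
For $E\in\T(S)$, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $E$ is nuclear;
\item[(b)] $\Phi(V)=0$ for every henselian valuation ring $V$ of finite rank over $S$;
\item[(c)] $\Phi(V;M)=0$ for every henselian valuation ring $V$ of rank one over $S$ and every $M\in\T(K)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) implies (c) by Proposition~\ref{prop:nuclear}.

Assume (c). We show by induction on the rank that $\Phi(V;M)=0$ for all henselian $V$ of finite rank and all $M$. Let $\fp$ be the largest non-maximal prime of $V$, and let $N$ be the direct image of $M$ on $\spec V_\fp$. Then $\Phi(V;M)$ is an extension of the direct image of $\Phi(V_\fp;M)$ by $\Phi(\spec V,\spec V_\fp;N)$. The former vanishes by induction, and the latter by \eqref{eq:milnor} and (c). This proves (b).

Assume (b). Let $X$ be of finite type over $S$, let $U\subset X$ be open, and let $n\in\ZZ$. Consider the presheaf of mapping spectra
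$$
F(X')=\mathrm{map}_{\T(X')}\big(\un,\Phi(X',U\times_XX')(n)\big)
$$
on $X$-schemes. It satisfies Nisnevich descent by ($\Phi$1), and it commutes with filtered colimits of rings by ($\Phi$2). It sends abstract blow-up squares to cartesian squares, by ($\Phi$3) and cdh descent for the unit over $U\times_XX'$. So it is a cdh sheaf.

If $V$ is a henselian valuation ring of finite rank over $X$, the preimage of $U$ is empty or of the form $\spec V_\fp$. Thus $F(V)=0$ by \eqref{eq:milnor} and (b). It follows that $F$ vanishes on all smooth $X$-schemes. As $n$ is arbitrary, ($\Phi$1) gives $\Phi(X,U)=0$.

Finally, let $p:U\to S$ be smooth with $U$ affine, and choose a compactification $g:X\to S$ of $p$. The projection formula for $g$ gives $\Delta(p_\sharp\un,E)=g_*\Phi(X,U)=0$. Hence $E$ is nuclear.
\end{proof}

\begin{lm}\label{lm:transfer}
\begin{enumerate}
\item Let $F$ be a field over $S$ which is not formally real, and let $g:\spec F'\to\spec F$ be a finite field extension of degree invertible in $\Lambda$. Then $\un\to g_*\un$ is split injective.
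\item Let $V$ be a henselian valuation ring of finite rank over $S$, of positive residue characteristic. Then $K$ is not formally real. Let $L/K$ be a filtered union of finite extensions of degrees invertible in $\Lambda$, and let $W$ be the integral closure of $V$ in $L$. If $\Phi(W;M_L)=0$, then $\Phi(V;M)=0$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) By \ref{num:basics} we may assume that $g$ is \'etale. The composite of $\un\to g_*\un$ with the trace is an endomorphism of $\un$, hence an element of $\GW(F)\otimes\Lambda$ by Morel's theorem. Its rank is $[F':F]$; compare \cite[Thm.~1.9]{Hoyois}. Since $F$ is not formally real, elements of rank zero are nilpotent. So the composite is invertible.

(2) The ring $V$ receives a map from the henselization of some $\ZZ_{(p)}$, in which $-1$ is a sum of squares. By (1), ($\Phi$3) and continuity, the map from $\Phi(V;M)$ to the direct image of $\Phi(W;M_L)$ is a filtered colimit of split injections. It is therefore injective on maps from compact objects.
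\end{proof}

\begin{cor}\label{cor:completion}
If the pullback of $E$ to $\widehat{\mathcal O}_{S,s}$ is nuclear for every $s\in S$, then $E$ is nuclear.
\end{cor}

\begin{proof}
We check condition (c) of Proposition~\ref{prop:val}. By Lemma~\ref{lm:transfer} we may assume that $K$ is perfect. Let $s$ be the image of the closed point of $V$. The completion $\widehat V$ is an algebra over $\widehat{\mathcal O}_{S,s}$, so $\Phi(\widehat V;M_{\widehat K})=0$.

Since $V$ is henselian and $\widehat K/K$ is separable, every finitely presented $V$-algebra with a map to $\widehat V$ has a map to $V$ \cite[Cor.~1.2.1]{MB}. Thus $\widehat V$ is a filtered colimit of $V$-algebras which retract onto $V$. By ($\Phi$1) and ($\Phi$2), for constructible $A\in\T(V)$, the group $\Hom(A,\Phi(V;M))$ injects into $\Hom(A_{\widehat V},\Phi(\widehat V;M_{\widehat K}))=0$.
\end{proof}

\begin{num}\label{num:special}
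We say that we are in the \emph{local situation} if $S=\spec R$ for an excellent local ring $R$, a prime $\ell$ invertible in $R$ is given, and $\ZZ_{(\ell)}\subset\Lambda$. Suppose we want to deduce nuclearity from hypotheses on $E$ which are stable under pullback and under localization of $\Lambda$. Then we may place ourselves in the local situation: apply Corollary~\ref{cor:completion}, and localize $\Lambda$ at its maximal ideals.

In the local situation, call a henselian valuation ring $V$ of finite rank over $S$ \emph{special} if its residue characteristic is zero, or if every finite extension of $K$ has degree a power of $\ell$. By Lemma~\ref{lm:transfer}, applied to a maximal extension of degree prime to $\ell$, conditions (b) and (c) of Proposition~\ref{prop:val} need only be checked on special rings.

Special rings have the following \emph{lifting property}. Let $\spec V\to T_0$ be a dominant morphism to an integral scheme, and let $T\to T_0$ be proper. Suppose that the generic fibre of $T$ has a closed point of degree prime to $\ell$, and of degree one if $V$ has residue characteristic zero. Then $\spec V\to T_0$ lifts to $T$. Indeed, this point acquires a $K$-point, and the valuative criterion of properness applies.

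A \emph{frame} of $V$ is a regular local $R$-subalgebra $B\subset V$, essentially of finite type and dominated by $V$, together with a regular system of parameters $t_1,\dots,t_n$. We put
$$
X_B=\spec B,\qquad U_B=\spec B[1/t_1\cdots t_n].
$$
Frames are preordered by simultaneous inclusion of the rings of functions on $X_B$ and $U_B$.
\end{num}

\begin{lm}\label{lm:frames}
If $V$ is special, its frames form a filtered system, and the limit of the pairs $(X_B,U_B)$ is $(\spec V,\spec K)$.
\end{lm}

\begin{proof}
Let $A\subset V$ be a finitely generated $R$-subalgebra and let $0\ne t\in A$. It suffices to find a frame containing $A$ such that $t$ is invertible on $U_B$.

If $V$ has residue characteristic zero, localize $A$ at the centre of $V$. Resolution of singularities for excellent schemes of characteristic zero \cite{Temkin08} gives a regular modification on which $V(t)$ is the support of a strict normal crossings divisor. We lift $\spec V$ to it.

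Otherwise we use Gabber's local uniformization theorem \cite[Exp.~IX, Thm.~1.1]{ILO}. It provides a covering $(X_i\to\spec A)$ for the topology of $\ell'$-alterations, with $X_i$ regular and connected, such that $V(t)$ is the support of a strict normal crossings divisor in each $X_i$. The morphisms are dominant, generically finite and of finite type. The topology is generated by Nisnevich coverings and by proper surjections which have a point of degree prime to $\ell$ over each maximal point. Since $V$ is henselian and has the lifting property, $\spec V$ lifts to some $X_i$.

In both cases the generic point of $\spec V$ maps to the generic point. We take for $B$ the local ring at the image of the closed point, with parameters adapted to the divisor.
\end{proof}

\section{Absolute purity}\label{sec:purity}

\begin{thm}\label{thm:main}
For $E\in\T(S)$, the following conditions are equivalent:
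\begin{enumerate}
\item[(i)] $E$ satisfies absolute purity;
\item[(ii)] $E$ is nuclear;
\item[(iii)] for every separated morphism of finite type $f:Y\to X$ between noetherian $S$-schemes, regular or not, the map $f^!\un\otimes E_Y\to f^!E_X$ is an isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
(ii) implies (iii) by Proposition~\ref{prop:nuclear}, and (iii) implies (i) by Theorem~\ref{thm:jin}.

Assume (i). By \ref{num:special}, we may work in the local situation, and it suffices to prove that $\Phi(V)=0$ for special $V$. By Lemma~\ref{lm:frames} and ($\Phi$2), it suffices to prove that $\Phi(X_B,U_B)=0$ for every frame $B$.

For $I\subset\{1,\dots,n\}$, let $D_I\subset X_B$ be the regular subscheme defined by the $t_i$ with $i\in I$. If $j$ is the inclusion of $U_B$, then $j_!\un$ is the tensor product of the fibres of the maps $\un\to\un_{D_{\{i\}}}$. It therefore lies in the thick subcategory generated by the $\un_{D_I}$. Now $\Delta(\un_{D_I},E)=0$ by Lemma~\ref{lm:purephi}, so $\Phi(X_B,U_B)=\Delta(j_!\un,E)=0$.
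\end{proof}

Combining this with Proposition~\ref{prop:nuclear}, we obtain:

\begin{cor}
\begin{enumerate}
\item A constructible object of $\T(S)$ satisfies absolute purity if and only if it is dualizable.
\item If $E,E'\in\T(S)$ satisfy absolute purity, then so does $E\otimes E'$.
\item If $E$ satisfies absolute purity, then $f_*M\otimes E_X\simeq f_*(M\otimes E_Y)$ for every morphism of $S$-schemes $f:Y\to X$ and every $M\in\T(Y)$.
\end{enumerate}
\end{cor}

The dualizable and cellular spectra of \cite[Cor.~3.4]{DFJK19} lie in the localizing subcategory generated by dualizable objects. One cannot replace condition (ii) by membership in this subcategory.

\begin{ex}\label{ex:real}
Let $S=\spec\QQ[t]$ and $\Lambda=\QQ$. By \cite[Thm.~35]{Bachmann}, the minus part of $\T(S)$ is equivalent, as a symmetric monoidal category, to the derived category of sheaves of $\QQ$-vector spaces on the real spectrum $S_r$. Let $E_n$ be the constant sheaf $\QQ$ on the closed subset $\{|t|\le1/n\}$, and let $E=\colim E_n$.

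The object $\Delta(E_n,E_{n+1})$ vanishes on the open set $\{|t|<1/n\}$, where $E_n$ is the unit. It also vanishes on $\{|t|>1/(n+1)\}$, where $E_{n+1}$ is zero. Hence it is zero, and $E_n\to E_{n+1}$ is trace-class. So $E$ is nuclear and satisfies absolute purity.

Let $S'\subset S$ be a Zariski neighbourhood of $0$, and let $I\subset S'(\RR)$ be an open interval containing $0$. Pullback along $I\to S'_r$ is symmetric monoidal and preserves colimits. It sends dualizable objects to locally constant, hence constant, complexes on $I$, and these form a localizing subcategory. But it sends $E$ to the skyscraper sheaf at $0$. Thus $E_{S'}$ is not in the localizing subcategory generated by dualizable objects.
\end{ex}

\begin{rem}\label{rem:integral}
We do not prove Theorem~\ref{thm:main} without inverting the residue characteristics. Such a statement would contain integral absolute purity for the sphere spectrum. It would also contain the dualizability of all constructible objects of $\SH(\FF_p)$, because every spectrum over $\FF_p$ satisfies absolute purity by Popescu's theorem (see \cite[App.~C]{DFJK21}). Propositions~\ref{prop:nuclear} and~\ref{prop:val} do not use the assumption on $\Lambda$.
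\end{rem}

\section{Discrete valuation rings}\label{sec:dvr}

\begin{thm}\label{thm:dvr}
Let $E\in\T(S)$. Assume that $\dim S\le1$, or that $E$ is constructible. Then $E$ satisfies absolute purity if and only if it is pure along the closed point of every discrete valuation ring over $S$.
\end{thm}

By Lemma~\ref{lm:purephi}, the latter condition says that $\Phi(O)=0$ for every discrete valuation ring $O$ over $S$. We have to deduce from it that $E$ is nuclear. Both cases of the proof rely on log smooth models.

\begin{num}\label{num:temkin}
Let $p$ be a prime or zero. Let $T_0$ be an integral scheme of finite type over an excellent scheme of dimension at most one, and assume that all primes other than $p$ are invertible on $T_0$. Let $\mathcal Z\to T_0$ be projective and dominant, with $\mathcal Z$ integral. Temkin's theorem \cite[Thm.~1.2.9]{Temkin17} provides:
\begin{itemize}
\item projective alterations $T\to T_0$ and $Y\to\mathcal Z$ with regular integral sources, whose degrees are powers of $p$ (equal to one if $p=0$);
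\item a compatible projective morphism $f:Y\to T$;
\item a strict normal crossings divisor $W\subset T$ such that $f^{-1}W$ is the support of a strict normal crossings divisor and $(Y,f^{-1}W)\to(T,W)$ is log smooth.
\end{itemize}
\end{num}

\begin{lm}\label{lm:generation}
Let $K$ be the fraction field of a henselian valuation ring of finite rank over $S$. Let $\mathcal P$ be a class of projective $K$-schemes. Assume that every integral projective $K$-scheme has an alteration with source in $\mathcal P$, whose degree is invertible in $\Lambda$, and equal to one if the residue characteristic is zero. Then the objects $f_*\un(n)$, for $f:Y\to\spec K$ in $\mathcal P$, generate $\T(K)$ as a localizing subcategory.
\end{lm}

\begin{proof}
Let $\mathcal C$ be the subcategory they generate. For a quasi-projective $g:Z\to\spec K$, write $[Z]=g_!\un$. We prove that $[Z]\in\mathcal C$ by induction on $\dim Z$. By localization and induction, the claim is unchanged on passing between a scheme and a dense open subscheme. So we may take $Z$ integral and projective.

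Let $h:Y\to Z$ be an alteration as in the statement. By Lemma~\ref{lm:transfer} and continuity, $\un\to h_*\un$ splits over a dense open $Z^\circ\subset Z$. Then $[Z^\circ]$ is a retract of $[h^{-1}Z^\circ]$, which lies in $\mathcal C$ because $[Y]$ does. This proves the claim.

Finally, if $g$ is smooth with trivial tangent bundle, $[Z]$ is a shifted twist of $g_\sharp\un$. These objects and their twists generate $\T(K)$.
\end{proof}

We first treat the case of a trait. In the next lemma, the passage from the generic point to the other points is taken from \cite{Jin}, and the induction by blow-ups goes back to \cite[\S3.3]{Ayoub}.

\begin{lm}\label{lm:euclid}
Let $R$ be a discrete valuation ring over $S$, with uniformizer $\pi$, fraction field $K$ and residue field $k$. Assume that $\Phi(O)=0$ for every discrete valuation ring $O$ over $R$. For $a\in\NN^r$, put
$$
Y_a=\spec R[x_1,\dots,x_r,u^{\pm1}]/(ux_1^{a_1}\cdots x_r^{a_r}-\pi).
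$$
Then $\Phi_a:=\Phi(Y_a,Y_{a,K})$ is zero.
\end{lm}

\begin{proof}
If $a=0$ the special fibre is empty. We argue by induction on $r$, and then on $\sum a_i$.

Let $r=1$ and $a\ge1$. The reduced special fibre is $\spec k[u^{\pm1}]$. The local ring of $Y_a$ at its generic point is a discrete valuation ring, so $\Phi_a$ vanishes at that point. Let $\GG$ act by $\lambda\cdot(x,u)=(\lambda^{-1}x,\lambda^au)$. By ($\Phi$1), the pullbacks of $\Phi_a$ along the action and along the projection are isomorphic. The generic translate of a closed point $y$ of the special fibre is the generic point. So the restriction $G$ of $\Phi_a$ to $y$ vanishes over $\kappa(y)(\lambda)$.

The pullback of $G$ to the local ring of $\AA^1_{\kappa(y)}$ at the origin is then supported on the closed point $i$. Hence the map $i^!\to i^*$ is invertible on it. This map $G(-1)[-2]\to G$ is the Euler class of a trivial line bundle, which is null. So $G=0$, and $\Phi_a=0$.

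Let $r\ge2$, and let $a'$ denote $a$ with its $i$-th entry removed. The open set $\{x_i\ne0\}$ of $Y_a$ is isomorphic to $Y_{a'}\times\GG$. By induction, $\Phi_a$ is supported on $\Sigma_a=V(x_1,\dots,x_r)$, for every $a\in\NN^r$. If $a_i=0$, then $Y_a=Y_{a'}\times\AA^1$ and $\Phi_a=0$. Otherwise we may assume that $a_1\ge a_2\ge1$. Put
$$
b=(a_1-a_2,a_2,a_3,\dots),\qquad c=(a_1-a_2,a_1,a_3,\dots).
$$
The blow-up $\widetilde Y=\{x_1z_2=x_2z_1\}\subset\PP^1\times Y_b$ is an isomorphism over $K$, and its two standard charts are $Y_a$ and $Y_c$. Thus $\Phi(\widetilde Y,\widetilde Y_K)$ is supported on the disjoint union of the closed subsets $\Sigma_a$ and $\Sigma_c$, each of which maps isomorphically to $\Sigma_b$. By ($\Phi$3), its direct image is $\Phi_b$, which is zero by induction. Hence both summands vanish, and $\Phi_a=0$.
\end{proof}

\begin{prop}\label{prop:trait}
Let $R$ be an excellent henselian discrete valuation ring over $S$. If $\Phi(O)=0$ for every discrete valuation ring $O$ over $R$, then $E_R$ is nuclear.
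\end{prop}

\begin{proof}
Let $i$ and $j$ be the closed and the generic point. A constructible object over $R$ is an extension of objects $i_*N$ and $j_!M$, with $N$ and $M$ constructible, hence dualizable. We have
$$
\Delta(j_!M,E)=\Phi(R;M^\vee),\qquad \Delta(i_*N,E)=i_*\big(N^\vee\otimes i^*\Phi(R)\big)[-1].
$$
So it suffices to show that $\Phi(R;M)=0$ for all $M\in\T(K)$.

Apply \ref{num:temkin} to integral projective models over $T_0=\spec R$. Here $T=\spec R'$ for a discrete valuation ring $R'$ finite over $R$, and we may take $W$ to be the closed point. By Lemma~\ref{lm:generation} and ($\Phi$3), it suffices to show that $\Phi(Y,Y_K)=0$ for the resulting schemes $Y$. We replace $R$ by $R'$.

Locally on $Y$ we have $\pi=wy_1^{a_1}\cdots y_r^{a_r}$, where $w$ is a unit and the $y_i$ define the components of the reduced special fibre. As in \cite{Jin}, consider
$$
\varphi:Y\times\GG^r\longrightarrow Y_a,\qquad x_i=\lambda_iy_i,\quad u=w\lambda_1^{-a_1}\cdots\lambda_r^{-a_r}.
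$$
This is a strict morphism between log smooth $R$-schemes. The forms $d\log x_i$ are a basis of the logarithmic differentials of $Y_a$. Their pullbacks $d\log y_i+d\log\lambda_i$ are locally part of a basis. Hence $\varphi$ is smooth \cite[(3.8), (3.12)]{Kato89}. By ($\Phi$1) and Lemma~\ref{lm:euclid}, the pullback of $\Phi(Y,Y_K)$ to $Y\times\GG^r$ is zero. We conclude by restricting to the unit section.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dvr} when $\dim S\le1$]
By Corollary~\ref{cor:completion}, we may assume that $S$ is the spectrum of a complete local ring. A morphism to $S$ from the spectrum of a valuation ring then factors through a field or through the normalization of a one-dimensional component of $S$. In the first case the pullback of $E$ is nuclear by \ref{num:basics}, and in the second by Proposition~\ref{prop:trait}. So $E$ is nuclear by Proposition~\ref{prop:val}, and Theorem~\ref{thm:main} applies.
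\end{proof}

\begin{cor}\label{cor:numberrings}
A rational spectrum $E$ over $\ZZ$ satisfies absolute purity if and only if, for every number field $F$, it is pure along every closed point of $\spec\mathcal O_F$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:val}, it suffices to show that $E$ is nuclear over the henselization of each $\ZZ_{(p)}$. The hypothesis gives $\Phi(R)=0$ for every discrete valuation ring $R$ finite over this henselization. The proof of Proposition~\ref{prop:trait} uses other discrete valuation rings only in the case $r=1$ of Lemma~\ref{lm:euclid}, which we now treat differently.

Adjoining an $a$-th root of $u$ gives a finite morphism $g:\GG\times\spec R[\pi^{1/a}]\to Y_a$, which is \'etale of degree $a$ over $K$. Over $Y_{a,K}$, the composite of $\un\to g_*\un$ with the trace is invertible, because it is so at each point by the proof of Lemma~\ref{lm:transfer}. By ($\Phi$1) and ($\Phi$3), $\Phi_a$ is a retract of the direct image of the pullback of $\Phi(R[\pi^{1/a}])=0$.
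\end{proof}

We turn to constructible spectra over a base of arbitrary dimension. The point is that the nearby cycles of a constructible object at a valuation can be computed one divisor at a time. This rests on a toric computation.

\begin{lm}\label{lm:toric}
Let $\sigma\subset\RR_{\ge0}^r\times\RR_{\ge0}^n$ be a rational polyhedral cone. Assume that the projection $q$ to $\RR^n$ maps every face of $\sigma$ onto a face of $\RR_{\ge0}^n$. Let $P\subset\ZZ^{r+n}$ be the monoid of lattice points of the dual cone, and let $t_1,\dots,t_n\in P$ be the last $n$ coordinates.

Let $Y$ be a log regular noetherian $S$-scheme of finite dimension, with a chart $c:Y\to A=\spec\ZZ[P]$. Let $j$ be the inclusion of the preimage of the torus, and put $Z_m=V(t_1,\dots,t_m)\subset Y$. Then, for $1\le m\le n$,
$$
H(Y):=\uHom\big(\un_{Z_m},\,j_*\un\otimes\un_{Z_{m-1}}\big)=0.
$$
\end{lm}

\begin{proof}
We define $H$ by the same formula for every $A$-scheme, and first show that $H(A)=0$.

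For a face $\tau$ of $\sigma$, let $O_\tau$ be the corresponding orbit and $A_\tau$ its closure. A lattice point in the relative interior of $\tau$ defines a monoid action $\mu:\AA^1\times A\to A$, in which $0$ acts by a retraction $\theta:A\to A_\tau$. We recall the usual contraction principle: if $\mu^*G\simeq\pr^*G$ on $\GG\times A$, then
\begin{equation}\label{eq:contraction}
\theta_*G\simeq G_{A_\tau}.
\end{equation}
Indeed, by localization we may assume that $G$ vanishes on $A_\tau$. Then $\mu^*G$ is the extension by zero of $\pr^*G$ from $\GG\times A$, so $\pr_*\mu^*G=0$ by homotopy invariance. Since $\theta\mu=\theta\circ\pr$, we get $\theta_*\mu_*\mu^*G=0$. The section at $1$ makes $\theta_*G$ a retract of this object, which proves \eqref{eq:contraction}.

Take $G=j_*\un$. Since $\theta$ maps the torus into $O_\tau$, the restriction of $j_*\un$ to $A_\tau$ is a direct image from $O_\tau$.

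Let $\rho\subset\RR_{\ge0}^n$ be the face spanned by the first $m-1$ basis vectors, and let $\mathcal F$ be the set of faces $\tau$ of $\sigma$ with $q(\tau)=\rho$. An orbit $O_\tau$ lies in $Z_{m-1}$ if and only if the face $q(\tau)$ contains $\rho$. In that case $\tau\cap q^{-1}\rho$ belongs to $\mathcal F$. So $Z_{m-1}$ is the union of the $A_\tau$ with $\tau\in\mathcal F$. This family is stable under intersections, because the join of two members of $\mathcal F$ lies in the face $\sigma\cap q^{-1}\rho$. By closed descent, $j_*\un\otimes\un_{Z_{m-1}}$ is a finite limit of objects $j_*\un\otimes\un_{A_\tau}$ with $\tau\in\mathcal F$. Each of these is a direct image from $O_\tau$, which is disjoint from $Z_m$. Hence $H(A)=0$.

Now let $g:\widetilde A\to A$ be a toric resolution, and let $\tilde c:\widetilde Y\to\widetilde A$ be the base change of $c$. The scheme $\widetilde Y$ is log regular \cite[Thm.~8.2]{Kato94}, with charts by free monoids. Therefore the preimage of each orbit closure of $\widetilde A$ is empty or regular of the same codimension.

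Let $\mathcal C\subset\T(\widetilde A)$ be the thick subcategory generated by the direct images of Thom spectra of virtual bundles on orbit closures. It is stable under tensor products. The internal Hom of two generators is the direct image of $h^!\un$ tensored with a Thom spectrum, where $h$ is an inclusion of orbit closures. We have $h^!\un\simeq\Th(-N_h)$ on $\widetilde A$ by relative purity, and on $\widetilde Y$ by Theorem~\ref{thm:jin}. These isomorphisms are compatible with $\tilde c^*$, since fundamental classes commute with Tor-independent base change \cite[Thm.~3.3.2]{DJK}. So $\mathcal C$ is stable under $\uHom$, and $\tilde c^*$ commutes with $\uHom$ on $\mathcal C$.

On $\widetilde A$, the objects $\un_{Z_m}$, $\un_{Z_{m-1}}$ and $j_!\un$ lie in $\mathcal C$, and $j_*\un=(j_!\un)^\vee$. Thus $H(\widetilde Y)=\tilde c^*H(\widetilde A)$. The morphism $g$ is proper and is an isomorphism over the torus, so $H(A)=g_*H(\widetilde A)$, and likewise for $Y$. Proper base change gives $H(Y)=c^*H(A)=0$.
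\end{proof}

\begin{num}
We now work in the local situation, with a special valuation ring $V$ of rank one. For a frame $B$, let $j:U_B\to X_B$ be the inclusion and put $D_m=V(t_1,\dots,t_m)$. Call $N\in\T(U_B)$ \emph{tame} if
$$
\uHom\big(\un_{D_m},\,j_*N\otimes\un_{D_{m-1}}\big)=0\qquad(1\le m\le n).
$$
This means that the restriction of $j_*N$ to $D_{m-1}$ is a direct image from $D_{m-1}\setminus D_m$.

By Lemma~\ref{lm:frames} and continuity, a constructible $M\in\T(K)$ descends to a constructible $M_B\in\T(U_B)$ for large $B$. Two choices become isomorphic on larger frames.
\end{num}

\begin{prop}\label{prop:tame}
For every constructible $M\in\T(K)$, the object $M_B$ is tame for all sufficiently large frames $B$.
\end{prop}

\begin{proof}
By continuity, the objects $M$ with this property form a thick subcategory, stable under Tate twists. So it suffices to treat a family of constructible generators.

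\emph{Step 1: generators.} Let $p\ge0$ be the residue characteristic of $V$, and let $Z$ be an integral projective $K$-scheme. It descends to an integral scheme $\mathcal Z$, projective and dominant over $T_0=\spec A_0$, for a finitely generated $\ZZ_{(p)}$-subalgebra $A_0\subset V$. Here $\ZZ_{(0)}=\QQ$. Take $f:Y\to T$ as in \ref{num:temkin}. By the lifting property, $\spec V\to T_0$ lifts to $T$.

Let $F\subset K$ be the function field of $T$. The scheme $\mathcal Z_F$ is integral, since its base change to $K$ is $Z$. Hence $Y_F\to\mathcal Z_F$ is an alteration whose degree divides that of $Y\to\mathcal Z$. It follows that some component of the smooth $K$-scheme $Y_K=Y\times_T\spec K$ is an alteration of $Z$ of degree prime to $\ell$, and of degree one if $p=0$. By Lemma~\ref{lm:generation}, we may assume that $M=f_{K*}\un$.

\emph{Step 2: choice of frames.} We use the toric device of Abramovich and Karu \cite{AK} for making a morphism equidimensional. Localize $T$ at the centre of $V$, and write $W=V(s_1\cdots s_k)$ with the $s_\alpha$ part of a regular system of parameters. If $y_1,\dots,y_r$ are local equations of the components of $f^{-1}W$, then $s_\alpha$ is a unit times a monomial $y^{a_\alpha}$. The exponents are independent of choices, and they define a linear map $a:\RR^r\to\RR^k$. Choose a finite set of integral linear forms $\nu$ on $\RR^k$ such that, for every face $\tau$ of $\RR^r_{\ge0}$, the cone $a(\tau)$ is defined by some of the inequalities $\nu\ge0$.

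Let $B$ be a frame so large that $X_B$ maps to $T$, that the $s_\alpha$ are invertible on $U_B$, and that $B$ contains one of the Laurent monomials $s^{\pm\nu}$ for each $\nu$. The last condition can be met because $V$ is a valuation ring. Then $s_\alpha$ is a unit times a monomial $t^{\psi_\alpha}$, which defines a linear map $\psi:\RR^n\to\RR^k$. Each form $\nu\circ\psi$ has constant sign on $\RR^n_{\ge0}$. Consequently $\RR^n_{\ge0}\cap\psi^{-1}(a(\tau))$ is a face of $\RR^n_{\ge0}$ for every $\tau$. Put
$$
\sigma=\{(v',v)\in\RR^r_{\ge0}\times\RR^n_{\ge0}: a(v')=\psi(v)\}.
$$
A face of $\sigma$ has the form $\sigma\cap(\tau\times\rho)$, for faces $\tau$ and $\rho$ of the two orthants. It projects onto the face $\rho\cap\psi^{-1}(a(\tau))$. So $\sigma$ satisfies the hypothesis of Lemma~\ref{lm:toric}.

\emph{Step 3: conclusion.} Give $X_B$ the log structure defined by $t_1,\dots,t_n$. Let $f':Y'\to X_B$ be the base change of $f$ in the category of fine saturated log schemes. The morphism $f'$ is proper and log smooth, so $Y'$ is log regular \cite[Thm.~8.2]{Kato94}. Over $U_B$ it is the ordinary base change.

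Zariski locally, $Y'$ has a chart by the saturation of the submonoid of $\ZZ^{r+n}$ generated by $\NN^{r+n}$ and the vectors $\pm(a_\alpha,-\psi_\alpha)$. This is the monoid $P$ attached to $\sigma$. The preimage of the torus is $f'^{-1}U_B$, because the boundary of $Y$ lies over $W$.

We may take for $M_B$ the restriction of $f'_*\un$ to $U_B$. By adjunction and the projection formula,
$$
\uHom\big(\un_{D_m},\,j_*M_B\otimes\un_{D_{m-1}}\big)=f'_*H(Y').
$$
This is zero by Lemma~\ref{lm:toric}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dvr} when $E$ is constructible]
By the case already proved, $E$ is nuclear over every discrete valuation ring over $S$. By \ref{num:special}, we may work in the local situation. It suffices to show that $\Phi(V;M)=0$ when $V$ is special of rank one and $M$ is constructible.

Both $M$ and $M\otimes E_K$ are constructible. By Proposition~\ref{prop:tame}, both $M_B$ and $M_B\otimes E$ are tame for all large frames $B$. For such a frame, put $\Phi_B=\Phi(X_B,U_B;M_B)$, and let $\xi_m$ be the generic point of $D_m$. We claim that $\Phi_B$ vanishes at $\xi_m$ for $1\le m\le n$.

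For $m=1$, this holds because $E$ is nuclear over the discrete valuation ring $B_{(t_1)}$. For $m\ge2$, let $C$ be the localization of $D_{m-1}$ at $\xi_m$. It is a trait with generic point $\xi_{m-1}$. By tameness, the restrictions of $j_*M_B$ and $j_*(M_B\otimes E)$ to $C$ are direct images from $\xi_{m-1}$. The same holds for $j_*M_B\otimes E$, by Proposition~\ref{prop:nuclear}(3), since $E_C$ is nuclear. So the restriction of $\Phi_B$ to $C$ is the direct image of its restriction to $\xi_{m-1}$, which is zero by induction.

In particular, $\Phi_B$ vanishes at the closed point $\xi_n$ of $X_B$. By ($\Phi$2), $\Phi(V;M)$ vanishes at the closed point of $\spec V$. It also vanishes at the generic point, and $V$ has rank one. Hence $\Phi(V;M)=0$.
\end{proof}

Finally, we show that the assumptions of Theorem~\ref{thm:dvr} cannot both be dropped.

\begin{ex}\label{ex:surface}
Let $S=\spec\FF_2[x,y]$ and $\Lambda=\ZZ[1/2]$, and let $j:U\to S$ be the inclusion of the torus. Fix an irrational number $\gamma>0$. For each Laurent monomial $m=x^ay^b$ with $a+\gamma b>0$, let $Q_m\to U$ be the finite \'etale cover
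$$
z^3+(1+m)z+1=0.
$$
Let $M\in\T(U)$ be the cofibre of the map to $\un$ from the realization of the \v Cech nerve of $\coprod_mQ_m\to U$. It is built from dualizable objects by colimits, so it is nuclear. Its formation commutes with pullback and depends only on the sieve generated by the $Q_m$. In particular, it vanishes on any $U$-scheme over which some $Q_m$ has a section. Put $E=j_!M$.

\emph{$E$ is pure on every discrete valuation ring $O$ over $S$.} We may assume that $O$ is henselian. If $\spec O$ maps into $U$, then $E_O$ is nuclear. If it maps into $S\setminus U$, then $E_O=0$. Otherwise the valuations $(v(x),v(y))$ form a nonzero integral vector, which is not proportional to $(1,\gamma)$. So one of our monomials has $v(m)<0$. The substitution $z=w/(1+m)$ turns the equation of $Q_m$ into $(1+m)^{-3}w^3+w+1=0$, which has a root in $O$ by Hensel's lemma. Thus $M$ vanishes at the generic point of $O$, and $E_O=0$.

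\emph{$E$ does not satisfy absolute purity.} Let $V_0\subset\FF_2(x,y)$ be the ring of the monomial valuation with $v(x)=1$ and $v(y)=\gamma$. Let $V$ be its henselization and $i$ the closed point, whose residue field is $\FF_2$. Each equation reduces to $z^3+z+1=0$ at $i$, so each $Q_m$ becomes $\spec(K\otimes\FF_8)$ over $K$. Hence $M_K=N_K$, where $N\in\T(\FF_2)$ is the analogous cofibre for the cover $\spec\FF_8\to\spec\FF_2$. We have $N\ne0$, since the weight zero motivic cohomology of this \v Cech nerve with coefficients $\FF_3$ is the group cohomology $H^*(\ZZ/3,\FF_3)$.

As $i^*E_V=0$, the object $i^*\Phi(V)$ is the restriction to $i$ of the direct image of $N_K$. Now $V_0$ is the filtered union of the local rings at the origin of toric charts $j':U\to\AA^2$. By continuity, $i^*\Phi(V)$ is the colimit of the restrictions to the origin of the objects $j'_*N_U$. By \eqref{eq:contraction}, each of these is the direct image of $N_U$ on $\spec\FF_2$, so the unit map from $N$ is split by the rational point of $U$. Thus $N\to i^*\Phi(V)$ is a filtered colimit of split injections, and $\Phi(V)\ne0$. So $E$ is not nuclear, and the claim follows from Theorem~\ref{thm:main}.
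\end{ex}

\end{document}
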